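\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,esint}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\br}{\mathbb R}
\newcommand{\uH}{\mathbb H}
\newcommand{\E}{\mathbb E}
\newcommand{\CI}{\mathcal I}
\newcommand{\CP}{\mathcal P}
\newcommand{\CB}{\mathcal B}
\newcommand{\G}{\Gamma}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\les}{\lessapprox}
\newcommand{\one}{\mathbf 1}
\newcommand{\ba}{\mathbf a}
\newcommand{\bc}{\mathbf c}
\newcommand{\bv}{\mathbf v}
\newcommand{\bl}{\mathbf l}

\begin{document}

\title[Spherical Fourier coefficients at almost every point]
{Decoupling and bounds for spherical Fourier coefficients of Maass forms at almost every point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $b_n(z)$ be the spherical Fourier coefficients of a Maass form at a point $z$ of a compact hyperbolic surface. Reznikov proved the Lindel\"of bound for the mean of $|b_n(z)|^2$ over intervals of length $T^{2/3}$ around $T$, and hence $|b_n(z)|\ll|n|^{1/3+\eps}$. We prove that for almost every $z$ the length can be reduced to $T^{1/4}$, and that the twelfth moment satisfies the Lindel\"of bound, so that $|b_n(z)|\ll|n|^{1/12+\eps}$. We also show that the points at which the exponent $2/3$ cannot be lowered form a set of Hausdorff dimension zero. The lattice is not assumed to be arithmetic.
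\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the expansion of a fixed Maass form about a point of a hyperbolic surface. We regard the coefficients as a function of three variables, the two coordinates of the point and the index, and we study this function by means of decoupling inequalities.

\subsection{Spherical Fourier coefficients}
Let $\G$ be a co-compact lattice in $G=PSL_2(\br)$, and put $X=\G\backslash G$ and $Y=\G\backslash\uH$. (For a lattice in $PGL_2(\br)$, pass to its intersection with $G$.) Fix a non-constant Maass form $\phi$ on $Y$ of $L^2$-norm one. In geodesic polar coordinates about $z\in\uH$ we have
\[
\phi=\sum_{n\in\mathbb Z}b_n(z)P_n(r)e^{in\theta}.
\]
The Legendre functions $P_n$ are normalized as in \cite{R}, as matrix coefficients of unit vectors (see Section \ref{model}). With this normalization the $b_n(z)$ are bounded in mean square. Reznikov \cite[Theorem 1.3]{R} proved that for every $z$
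\begin{equation}\label{rez}
\sum_{|k-T|\le T^{2/3}}|b_k(z)|^2\ll T^{2/3+\eps},
\end{equation}
and so $|b_n(z)|\ll|n|^{1/3+\eps}$. He conjectured that $|b_n(z)|\ll|n|^\eps$. For Hecke--Maass forms at CM points this corresponds to the Lindel\"of hypothesis.

\subsection{Main results}
We prove two consequences of this conjecture at almost every point.

\begin{theorem}\label{main}
For almost every $z\in\uH$, and for all $\eps>0$ and $T\ge1$,
\begin{align}
\sum_{|k-T|\le T^{1/4}}|b_k(z)|^2&\ll_{\phi,z,\eps}T^{1/4+\eps},\label{short}\\
\sum_{|k|\le T}|b_k(z)|^{12}&\ll_{\phi,z,\eps}T^{1+\eps}.\label{twelve}
\end{align}
In particular $|b_n(z)|\ll|n|^{1/12+\eps}$ for almost every $z$.
\end{theorem}

For longer intervals the exceptional set is much smaller.

\begin{theorem}\label{haus}
Let $0\le\alpha\le1$ and $\vartheta=\frac{2-\alpha}{3-\alpha}$. For all $z$ outside a set of $\alpha$-dimensional Hausdorff measure zero, and for all $\eps>0$ and $T\ge1$,
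\[
\sum_{|k-T|\le T^{\vartheta}}|b_k(z)|^2\ll_{\phi,z,\eps}T^{\vartheta+\eps}.
\]
\end{theorem}

For $\alpha=0$ the exceptional set is empty and we recover \eqref{rez}. Letting $\alpha\to0$, we see that the exponent $2/3$ can be lowered at all points outside a set of dimension zero. The Rankin--Selberg exponent $3/5$ holds outside a set of dimension at most $1/2$.

\subsection{The method}
The coefficient $b_n(z)$ is the value of a distribution on the boundary of $\uH$ at an oscillating function. For $n\asymp N$ the phase has derivative $N/q(x)$, where $q$ is a quadratic polynomial which encodes $(z,n)$. On a short arc of the boundary, a change of $q$ changes the phase by approximately a cubic polynomial. Thus decoupling for the curve $(\tau,\tau^2,\tau^3)$ applies, and this is the source of the exponent $12$. Sums of $|b_k|^2$ over short intervals are governed in the same way by the cone of tangent directions to this curve.

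Decoupling stops at arcs of length $N^{-1/3}$. On such an arc a circle cannot be distinguished from a horocycle. Horocycle periods reproduce themselves under the geodesic flow, and this allows us to bound their sixth moment (Proposition \ref{six}). The main difficulty is that ordinary decoupling would require their twelfth moment. We therefore use weighted inequalities in which the weight is itself a short sum of the $|b_k|^2$, and we control these sums by descending through the scales. To reach the length $T^{1/4}$ we also need a trilinear estimate (Lemma \ref{broad}).

\subsection{Remarks}
\subsubsection{What is not proved}
We do not prove Reznikov's conjecture, even at almost every point. Our theorems do not improve \eqref{rez} at a point given in advance, so they give no new bound for $L$-functions.

\subsubsection{Historical remarks}
The bound \eqref{rez} was deduced in \cite{R} from a spectral identity of Rankin--Selberg type. Other approaches to non-trivial bounds for $b_n$ are given in \cite{BBKT} and \cite{RS}. For almost every $z$, the uniform $L^4$ bound for weight vectors due to Bernstein and Reznikov \cite[Theorem 2.6]{BR} gives the fourth moment in place of \eqref{twelve}, and hence $|b_n(z)|\ll|n|^{1/4+\eps}$. The mean square in $z$ of the identity of \cite{R} leads to intervals of length $T^{1/2}$. We know of no stronger published results at almost every point. For results of this kind in the hyperbolic circle problem, see \cite{CD}.

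\subsubsection{Sources of the arguments}
We use the decoupling theorems of Bourgain, Demeter and Guth \cite{BD}, \cite{BDG}, and the form of Wolff's circular maximal theorem proved in \cite{PYZ}. Our weighted inequalities are variable coefficient versions of refined decoupling \cite{GIOW}; see \cite{CLPY} for the moment curve and \cite{H} for related maximal estimates. Linearizing a phase on many scales goes back to \cite{PS} and \cite{BHS}. The separation of high and low frequencies is taken from \cite{GMW}, and its combination with trilinear and cone estimates from \cite{GM}. The reduction to a trilinear quantity is that of \cite{BG}. Close returns of a horocycle were used to bound twisted integrals in \cite{FFT}, and Section \ref{returns} is in the same spirit.

\medskip
Section \ref{reps} expresses the problem in terms of Sobolev norms of a distribution on the line. In Section \ref{moments} we state the analytic lemmas and prove the sixth moment bound. Theorem \ref{haus} is proved in Section \ref{returns}, and Theorem \ref{main} in Section \ref{final}. The decoupling arguments are in the appendix.

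\section{Representations of $PSL_2(\br)$}\label{reps}

Throughout, $N$ is a large parameter, and $A\les B$ means that $A\ll_\eps N^\eps B$ for every $\eps>0$. We put
\[
R=\exp\sqrt{\log N}.
\]
Then $R\les1$, and $C^{\log N/\log R}\les1$ for every constant $C$.

\subsection{The line model}\label{model}
Let $s(1-s)$ be the eigenvalue of $\phi$, and let $\sigma=\operatorname{Re}s\in(0,1)$. Let $\nu:V\to C^\infty(X)$ be the automorphic representation generated by $\phi$. We realize $V$ in smooth functions on $\br$, with the action
\[
(\pi(g)f)(gx)\,g'(x)^s=f(x).
\]
The vectors $e_n(x)=(1+x^2)^{-s}e^{2in\arctan x}$ are the weight vectors for $PSO(2)$. In both the principal and the complementary series their unitary norms satisfy $\|e_n\|\asymp(1+|n|)^{1/2-\sigma}$. Put $\ell_g(f)=\nu(f)(g)$, so that $\ell_{gh}=\ell_g\circ\pi(h)$. The normalization of \cite{R} is
\[
|b_n(g\cdot i)|=|\ell_g(e_n)|/\|e_n\|.
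\]

We write $[x,y,v]\in G$ for the map $t\mapsto x+yt/(1+vt)$, where $y>0$. In these coordinates the Haar measure is $y^{-2}dx\,dy\,dv$. We put $a_K=[0,1/K,0]$.

\subsection{Sobolev norms}
For a compactly supported distribution $u$ and $K\ge1$, let
\[
\|u\|_K^2=\sup_{\|f\|_2^2+K^{-2}\|f'\|_2^2\le1}|u(f)|^2
=\frac1{2\pi}\int\frac{|\hat u(\xi)|^2\,d\xi}{1+\xi^2/K^2}.
\]
Fix $0\le\chi\in C_c^\infty(-1,1)$ with $\sum_j\chi(x-j)=1$. Let $\CI_K$ be the set of intervals $I=[x_I-1/K,x_I+1/K]$, with $x_I\in K^{-1}\mathbb Z$, which meet $[-1,1]$. Put $\chi_I(x)=\chi(K(x-x_I))$, and write $\E_I$ for $K^{-1}\sum_{I\in\CI_K}$. If $u$ is supported in $[-1,1]$ and $K\le L$, then
\begin{gather}
\|u\|_K\le\|u\|_L,\qquad
\sum_{I\in\CI_K}\|\chi_Iu\|_L^2\asymp\|u\|_L^2,\label{loc}\\
\|\psi u\|_K\ll\sup\big(|\psi|+K^{-1}|\psi'|\big)\,\|u\|_K,\label{mult}\\
\|u\|_K^2\ll(K/L)\|u\|_L^2\quad\text{if }\operatorname{diam}\operatorname{supp}u\ll1/L.\label{small}
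\end{gather}
The supremum in \eqref{mult} may be taken over any open interval containing the support of $u$. These facts follow by duality from the Leibniz rule, the bounded overlap of the intervals, and the inequality $\|f\|_\infty^2\ll K\|f\|_2^2+K^{-1}\|f'\|_2^2$.

Let $f\in C_c^\infty(\br)$ and $f_y=y^{-1}f(\cdot/y)$. Since $X$ is compact, every function in $\nu(V)$ is bounded. Hence $\ell_g*f_y=O(y^{\sigma-1})$, uniformly in $g$. Take $\int f=1$ and write $f_{1/2}-f=F'$ with $F\in C_c^\infty(\br)$. Then
\[
\ell_g=\ell_g*f+\Big(\sum_{y=1,\frac12,\frac14,\dots}y\,\ell_g*F_y\Big)',
\]
and the sum is bounded. Therefore, for each fixed $\omega\in C_c^\infty(\br)$,
\begin{equation}\label{triv}
\|\omega\ell_g\|_1\ll1\qquad(g\in G).
\end{equation}

\subsection{Test vectors}
Let $d\in\{2,3\}$, and let $\CP_d$ be the space of real polynomials of degree less than $d$, with Lebesgue measure and a fixed norm. A \emph{domain} is a compact set $\Om\subset\CP_d$ of polynomials which are positive on $[-3,3]$. We denote by $\Om'$ a domain containing a neighborhood of $\Om$. Domains are fixed, and implied constants may depend on them. Put
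\[
\Phi(t)=t^{-2}\ \ (d=2),\qquad\Phi(t)=t^{-1}\ \ (d=3),\qquad
\varphi_q(x)=\int_0^x\Phi(q(t))\,dt.
\]
Fix $\omega\in C_c^\infty(-1,1)$ equal to $1$ on $[-\frac34,\frac34]$. For a base point $g_0\in G$ let
\[
u=N^{\sigma-1/2}\omega\ell_{g_0},\qquad u_q=e^{iN\varphi_q}u.
\]
All our estimates are uniform in $g_0$. For $I\in\CI_K$ and $D\ge1$ define
\[
S_K(q)=K^{-1}\|u_q\|_K^2,\qquad
W_{I,D}(q)=D^{-1}\|\chi_Iu_q\|_{KD}^2,\qquad W_I=W_{I,1}.
\]
By \eqref{loc},
\begin{equation}\label{avg}
\E_IW_{I,D}\asymp S_{KD},\qquad W_I\le DW_{I,D},\qquad S_K\le DS_{KD}.
\end{equation}
For $p\in\CP_d$ put $|p|_I=(N/K)\sup_I|p|$. By \eqref{mult}, for $q,q'$ in a domain,
\begin{equation}\label{reg}
\begin{gathered}
W_{I,D}(q')\ll(1+|q-q'|_I/D)^2\,W_{I,D}(q),\\
S_K(q')\asymp S_K(q)\quad\text{if }|q-q'|\ll K/N.
\end{gathered}
\end{equation}
We call a function $f\ge0$ \emph{$I$-regular} if $f(q')\ll(1+|q-q'|_I)^2f(q)$ on every domain. Maxima and minima of $I$-regular functions are $I$-regular.

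The phase can be linearized on $I$. Let $\tau=K(x-x_I)$ and $\bc(\tau)=(\tau,\dots,\tau^d)$. Given $q$, define a linear isomorphism $p\mapsto\ba\in\br^d$ by
\[
N\Phi'(q(x_I))\int_{x_I}^xp=\langle\ba,\bc(\tau)\rangle.
\]
Then $|\ba|\asymp|p|_I$. On $I$, the derivative of $N(\varphi_{q+p}-\varphi_q)-\langle\ba,\bc\rangle$ is $O(|p|_I+|p|_I^2K^2/N)$. So by \eqref{mult}, for $u'$ supported in the interior of $I$ and $L\ge K$,
\begin{equation}\label{lin}
\|e^{iN\varphi_{q+p}}u'\|_L\asymp\|e^{i\langle\ba,\bc\rangle}e^{iN\varphi_q}u'\|_L
\quad\text{if }|p|_I\ll\min\big(K,(N/K)^{1/2}\big).
\end{equation}

\subsection{Geodesic circles}
Here $d=3$. For $z=x_0+iy_0\in\uH$ and $t>0$ put
\[
q_{z,t}(x)=\frac{(x-x_0)^2+y_0^2}{2y_0t}.
\]
The map $(z,t)\mapsto q_{z,t}$ is a diffeomorphism onto an open subset of $\CP_3$.

\begin{lemma}\label{circle}
There is a finite set of base points $g_0$ such that, for $z$ in a compact set, $N\le n\le2N$ and $1\le K\le N/10$,
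\[
K^{-1}\sum_{|k-n|\le3K}|b_k(z)|^2\ll\sum_{g_0}S_K\big(q_{g_0^{-1}z,\,n/N}\big).
\]
\end{lemma}

\begin{proof}
Choose finitely many $g_0$ and $\psi_{g_0}\in C_c^\infty(-\frac12,\frac12)$ such that the functions $\psi_{g_0}\circ g_0^{-1}$ form a partition of unity on the projective line. If $z=g\cdot i$, then
\[
\ell_g(e_k)=\sum_{g_0}\ell_{g_0}\big(\psi_{g_0}\,\pi(g_0^{-1}g)e_k\big).
\]
Fix $g_0$, write $g_0^{-1}z=x_0+iy_0$, and let $\theta(x)=2\arctan((x-x_0)/y_0)$. Up to a constant of modulus one, $\pi(g_0^{-1}g)e_k=(\theta'/2)^se^{ik\theta}$. Also $n\theta'=N\varphi_q'$ for $q=q_{g_0^{-1}z,n/N}$. If $\sum|c_k|^2\le1$, then Parseval's identity in $\theta$ shows that
\[
f=\psi_{g_0}(\theta'/2)^s\sum_{|k-n|\le3K}c_ke^{i(k-n)\theta}
\]
satisfies $\|f\|_2+K^{-1}\|f'\|_2\ll1$. Hence $|u_q(f)|^2\ll KS_K(q)$. Since $\|e_k\|\asymp N^{1/2-\sigma}$, the lemma follows by duality.
\end{proof}

\subsection{Horocycles}
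Fix $\omega_0\in C_c^\infty(-\frac12,\frac12)$ equal to $1$ on $[-\frac14,\frac14]$. Define functions on $X$ by
\[
w_{M,D}(g)=M^{2\sigma-1}D^{-1}\|\omega_0e^{iMx}\ell_g\|_D^2,\qquad w_M=w_{M,1}.
\]
By \eqref{triv} and \eqref{mult}, $w_M\ll M^3$ for $M\ge1$. Given a domain $\Om$, choose $C_0\ge1$ so that $y_q=C_0/\Phi(q)\ge20$ on $[-3,3]$ for all $q\in\Om$. For both values of $d$, the function $y_q$ is a polynomial of degree at most two.

\begin{lemma}\label{horo}
{\rm(1)} Let $R\le K\le N/R$, $M=C_0N/K$ and $D\ge\max(1,N/K^3)$. Let $q\in\Om$ and $x\in I\in\CI_K$. If
\[
y=y_q(x)+O(K/N),\qquad v=-\tfrac12y_q'(x)+O(K^2/N),
\]
then $W_{I,D}(q)\ll w_{M,D}(g_0[x,y,v]a_K)$.

{\rm(2)} Let $d=2$. There are a ball $\Om_0$ about the polynomial $1$ and elements $h_q\in G$, independent of $g_0$, such that $w_{N,D}(g_0h_q)\ll S_D(q)$ for $q\in\Om_0$ and $D\ge1$.
\end{lemma}

\begin{proof}
(1) Let $g=[x,y,v]a_K$, so that $g(t)=x+yt/(K+vt)$. Since $v/K=o(1)$, we have $g^{-1}I\subset[-\frac14,\frac14]$. On this interval
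\begin{align*}
(N\varphi_q\circ g)'(t)
&=\frac{My}{y_q(x)}\Big(1-\frac tK\Big(2v+\frac{y\,y_q'(x)}{y_q(x)}\Big)+O\Big(\frac{1+v^2}{K^2}\Big)\Big)\\
&=M+O(1+N/K^3)=M+O(D).
\end{align*}
Suppose $\|f\|_2+(KD)^{-1}\|f'\|_2\ll1$. Since $g'\asymp1/K$, we obtain
\[
\pi(g^{-1})(\omega\chi_Ie^{iN\varphi_q}f)=\omega_0e^{iMt}f_1,\qquad
\|f_1\|_2+D^{-1}\|f_1'\|_2\ll K^{1/2-\sigma}.
\]
Applying $\ell_{g_0g}$ gives the claim.

(2) Write $q=y^{-1/2}(y-vx)$ and put $h_q=[0,y,v]$. Then $h_q^{-1}=\varphi_q$, and
\[
\pi(h_q)(\omega_0e^{iNx}f)=e^{iN\varphi_q}\,\Phi(q)^s\,(\omega_0f)\circ\varphi_q.
\]
For $q$ close to $1$ this function is supported where $\omega=1$. Now apply $\ell_{g_0}$.
\end{proof}

The map $(x,q)\mapsto[x,y_q(x),-\frac12y_q'(x)]$ is a submersion. It therefore sends Lebesgue measure on $[-2,2]\times\Om$ to a measure of bounded density and compact support on $G$. Right translations preserve the measure on $X$. Hence, for every non-decreasing $F\ge0$, the two parts of the lemma give
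\begin{align}
\E_I\int_\Om F(W_{I,D})&\ll\int_XF(Cw_{M,D}),\label{down}\\
\int_XF(w_{N,D})&\ll\sup_{g_0}\int_{\Om_0}F(CS_D).\label{up}
\end{align}

\section{Moments of periods}\label{moments}

\subsection{The sixth moment}
The following lemma is proved in Appendix \ref{app}.

\begin{lemma}\label{curve}
Let $1\le K\le L=N^{1/d}$ and $1\le r\le d(d+1)/2$. Then
\begin{align}
\E_{I\in\CI_K}\int_\Om W_I^r&\les\E_{J\in\CI_L}\int_{\Om'}(1+W_J)^r,\label{dec}\\
\int_\Om S_1^r(1+S_L)^{1-r}&\les\int_{\Om'}(1+S_L).\label{wdec}
\end{align}
\end{lemma}

\begin{prop}\label{six}
We have $\int_Xw_N^3\les1$. For $d\in\{2,3\}$ and $1\le K\le N/R$ we have $\E_{I\in\CI_K}\int_\Om W_I^3\les1$.
\end{prop}

\begin{proof}
Let $c(N)=1+\int_Xw_N^3\ll N^9$. Take $d=2$. Apply \eqref{up}, then \eqref{dec} with $K=1$ and $r=3$, and then \eqref{down} with $K=N^{1/2}$ and $D=1$. This gives $c(N)\les c(C_0N^{1/2})$. Thus the finite number $\limsup\log c(N)/\log N$ is at most half of itself, and so it is zero.

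For $K\ge N^{1/d}$ the second assertion now follows from \eqref{down}. Smaller $K$ are reduced to $K=N^{1/d}$ by \eqref{dec}.
\end{proof}

\subsection{High and low frequencies}
The next lemma uses only that $\operatorname{supp}u\subset\operatorname{supp}\omega$ and $\|u\|_1\ll N^2$. We will also apply it to the distributions $\chi_Ju$.

\begin{lemma}\label{hl}
Let $R\le K\le N/R^2$. Let $0\le f_I\le W_I$ be $I$-regular functions, $I\in\CI_K$, and put $\bar f=\E_If_I$. There is a function $H$ on $\CP_d$ with the following properties.
\begin{enumerate}
\item On $\Om$ we have $\bar f\ll S_{KR}+|H|$.
\item If at most $\beta K$ of the $f_I$ are non-zero, then
\[
\int|H|^3\les\beta\Big(\frac1K+\frac KN\Big)\E_I\int_{\Om'}f_I^3.
\]
\item If $d=3$, $1\le r\le3$ and $\Lambda=\min(K,(N/K)^{1/2})$, then
\[
\int_\Om|H|^{2r}(1+\bar f)^{1-r}\les\Lambda^{-r}\,\E_I\int_{\Om'}(1+f_I)^{r+1}.
\]
\end{enumerate}
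\end{lemma}

\begin{proof}
Put $m=N/K$. For a small constant $c>0$ consider the box
\[
\Pi_I=\{p:\ |p^{(i)}(x_I)|\le c\min(1,K^i/m),\ 0\le i<d\}.
\]
We have $\Om+\Pi_I\subset\Om'$, and $|p|_I\ll1$ on $\Pi_I$. Fix a non-negative Schwartz function which is at least $1$ on $[-1,1]^d$ and has compactly supported Fourier transform. Let $\kappa_I$ be its $L^1$-normalized rescaling to $\Pi_I$. We regard frequencies as linear forms $\xi$ on $\CP_d$. Let $\lambda$ be a signed measure on the line of constant polynomials, with a fixed Schwartz density rescaled to width $R/m$, such that $\hat\lambda(\xi)=1$ for $|\xi(1)|\le m/R$. Define
\[
\tilde f_I=(f_I\one_{\Om'})*\kappa_I,\qquad h_I=\tilde f_I-\tilde f_I*\lambda,\qquad H=\E_Ih_I.
\]
By regularity, $f_I\ll\tilde f_I$ on $\Om$, and
\begin{equation}\label{hf}
|h_I|\ll R^2f_I\quad\text{on }\Om'.
\end{equation}
The Fourier transform of $h_I$ is supported where
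\begin{equation}\label{spec}
m/R\le|\xi(1)|\ll m,\qquad|\xi((x-x_I)^i)|\ll1+m/K^i\quad(1\le i<d).
\end{equation}

(1) By \eqref{lin}, adding a constant of size $O(R/m)$ to $q$ has the effect on $W_I$ of translating the Fourier transform of $\chi_Iu_q$ by $O(RK)$. The average of $(1+\xi^2/K^2)^{-1}$ over such a range of translations is $\ll R^{-1}(1+\xi^2/(KR)^2)^{-1}$. Let $\Pi_I^*$ be the box $\Pi_I$ stretched by the factor $R$ along the constants. Using also \eqref{reg}, we get
\[
\fint_{q'+2\Pi_I^*}W_I\ll W_{I,R}(q')\ll(1+|q-q'|_*)^2\,W_{I,R}(q)\qquad(q,q'\in\Om'),
\]
where $|\cdot|_*$ is the norm with unit ball $\Pi_I^*$. We have $|\kappa_I*\lambda(p)|\ll|\Pi_I^*|^{-1}(1+|p|_*)^{-10}$. Covering $\Om'$ by boundedly overlapping boxes $q'+2\Pi_I^*$, we obtain $|\tilde f_I*\lambda|\ll W_{I,R}$ on $\Om$. Now average over $I$ and use \eqref{avg}.

(2) By \eqref{spec}, $|x_I-\xi(x)/\xi(1)|\ll R(1/m+1/K)$. So each $\xi$ lies in at most $n\ll R(1+K^2/N)$ of the sets \eqref{spec}. Consider the linear map $(f_I\one_{\Om'})\mapsto\sum h_I$ from $\ell^p(L^p)$ to $L^p$, on the given set of indices. Its norm is $O(n^{1/2})$ for $p=2$, by Plancherel's theorem, and $O(\beta K)$ for $p=\infty$. By interpolation it is $O((n\beta K)^{1/3})$ for $p=3$. This proves (2).

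Part (3) is proved in Appendix \ref{app}.
\end{proof}

\section{Close returns of circles. Proof of Theorem \ref{haus}}\label{returns}

We use the following case of \cite[Theorem 1.7]{PYZ}. Let $\mathcal F$ be a finite subset of a fixed bounded set in $\CP_3$. Suppose that every ball of radius $t\ge\delta$ contains at most $\delta^{-\eps}t/\delta$ elements of $\mathcal F$. Then, for $\delta$ small in terms of $\eps$,
\begin{equation}\label{wolff}
\int_{-2}^2\int_\br\#\{f\in\mathcal F:|y-f(x)|\le\delta\}^{3/2}\,dy\,dx\le\delta^{1-O(\eps)}\,\#\mathcal F.
\end{equation}

\begin{prop}\label{count}
Let $d\in\{2,3\}$, $N^{1/2}\le K\le N/R$, $m=N/K$ and $0\le\alpha\le1$. Let $\mu$ be a probability measure on $\Om$ with $\mu(B)\ll(\operatorname{diam}B)^\alpha$ for all balls $B$. Then
\[
\int S_K\,d\mu\les1+(m^{2-\alpha}/K)^{1/3}.
\]
In particular, $S_K\les1$ on $\Om$ if $K\ge N^{2/3}$.
\end{prop}

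\begin{proof}
Put $U=K/m\ge1$. Let $\rho_q$ be $m/U$ times the indicator function of
\[
\{[x,y,v]:\ |x|\le2,\ |y-y_q(x)|\le1/m,\ |v|\le U\},
\]
and let $\rho=\int\rho_q\,d\mu(q)$. Then $\int_G\rho\asymp1$. By Lemma \ref{horo}(1),
\[
\int S_K\,d\mu\ll\int_G\rho(g)\,w_M(g_0ga_K)\,dg.
\]
We fold this integral onto $X$ and use H\"older's inequality and Proposition \ref{six}. It is then $\les\mathcal J^{2/3}$, where
\[
\mathcal J=\int_G\rho(g)\Big(\sum_{\gamma\in g_0^{-1}\G g_0}\rho(\gamma g)\Big)^{1/2}dg.
\]
The number of $\gamma$ with $\|\gamma\|\le t$ is $O(t^2)$, uniformly in $g_0$. We separate the $\gamma$ whose norm is below a large constant $C$. By H\"older's inequality,
\begin{equation}\label{J}
\mathcal J\ll\int_G\rho^{3/2}+\Big(\sum_{\|\gamma\|>C}\int_G\rho(g)\rho(\gamma g)\,dg\Big)^{1/2}.
\end{equation}

Consider the second term. Write $\gamma x=(c_1x+c_2)/(c_3x+c_4)$, with determinant one. Then
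\[
\gamma[x,y,v]=\Big[\gamma x,\ \gamma'(x)y,\ v+\frac{c_3y}{c_3x+c_4}\Big].
\]
Suppose that $\rho_q(g)\rho_{q'}(\gamma g)\ne0$ for $g=[x,y,v]$. Then $|x|\le2$, $|\gamma x|\le2$ and $|c_3x+c_4|\asymp1$. These conditions confine $x$ to at most two intervals and imply $\|\gamma\|\asymp|c_3|$. The last coordinate gives $|c_3|\ll U$. Moreover
\[
\log\big(\gamma'(x)y_q(x)/y_{q'}(\gamma x)\big)=O(1/m).
\]
On the two intervals the left side has derivative $-2c_3/(c_3x+c_4)+O(1)$. So $x$ lies in a set of measure $O(1/(m\|\gamma\|))$. Integrating also in $y$ and $v$, we get
\[
\int_G\rho_q(g)\rho_{q'}(\gamma g)\,dg\ll\frac{m^2}{U^2}\cdot\frac1{m\|\gamma\|}\cdot\frac Um=\frac1{U\|\gamma\|}.
\]
The sum of this over $\|\gamma\|\ll U$ is $O(1)$.

For the first term of \eqref{J}, choose $n=\lceil m^\alpha\rceil$ independent random points $q$ with law $\mu$. The map $q\mapsto y_q$ is bi-Lipschitz on $\Om$. So a ball of radius $t\ge1/m$ contains on average $O(mt)$ of the polynomials $y_q$. Apply Chernoff's inequality to all dyadic cubes of side at least $1/m$. Outside an event of probability $O(m^{-10})$, every such ball contains $O(mt\log m)$ of the $y_q$, counted with multiplicity. Jensen's inequality and \eqref{wolff} with $\delta=1/m$ now give
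\[
\int_{-2}^2\int_\br\big(n\,\mu\{q:|y-y_q(x)|\le1/m\}\big)^{3/2}dy\,dx\les n/m.
\]
Hence $\int_G\rho^{3/2}\les(m/(Un))^{1/2}\le(m^{2-\alpha}/K)^{1/2}$, as required. For the last assertion, take a point mass and $\alpha=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{haus}]
The exceptional set is a Borel set. If its $\alpha$-dimensional measure is positive, then by Frostman's lemma it carries a compactly supported probability measure $\mu_0$ with $\mu_0(B)\ll(\operatorname{diam}B)^\alpha$. Put $K=N^\vartheta$, so that $K\ge N^{1/2}$ and $m^{2-\alpha}=K$. For any measurable choice of $n(z)\in[N,2N]$, the image of $\mu_0$ under $z\mapsto q_{g_0^{-1}z,n(z)/N}$ satisfies the same growth condition, since $z$ is a Lipschitz function of this polynomial. Lemma \ref{circle} and Proposition \ref{count} give
\[
\int\max_{N\le n\le2N}\sum_{|k-n|\le3K}|b_k(z)|^2\,d\mu_0(z)\les K.
\]
Let $N$ run over the powers of $2$. By Markov's inequality and the Borel--Cantelli lemma, $\mu_0$-almost no point is exceptional. This is a contradiction.
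\end{proof}

\section{Bounds at almost every point. Proof of Theorem \ref{main}}\label{final}

\subsection{Large values}
We first show that large values of $W_{I,D}$ become rarer as $D$ grows.

\begin{lemma}\label{tail}
Let $d=3$, $K\ge N^{1/4}$ and $R\le D\le N/K^3$. For every fixed $\eta>0$,
\[
\E_{I\in\CI_K}\int_\Om W_{I,D}^3\,\one[W_{I,D}>N^\eta]\les D^{-1}.
\]
\end{lemma}

\begin{proof}
We begin with horocycles. For the moment let $d=2$ and $R\le D\le N^{2/3}$. Apply Lemma \ref{hl}(1),(2), with $f_J=W_J$, at the scales $D,DR,DR^2,\dots$, until a scale $D'\in[N^{2/3},RN^{2/3}]$ is reached. By Proposition \ref{six},
\[
S_D\les S_{D'}+E,\qquad\int_{\Om_0}E^3\les D^{-1}+D'/N.
\]
By Proposition \ref{count}, $S_{D'}\les1$. So \eqref{up} gives
\begin{equation}\label{wtail}
\int_Xw_{N,D}^3\,\one[w_{N,D}>N^\eta]\les D^{-1}+N^{-1/3}.
\end{equation}

Now let $d$, $K$ and $D$ be as in the statement. Choose $D'=DR^j$ in $[N/K^3,RN/K^3]$. The function $W_{I,L/K}$ is $K$ times the function $S_L$ formed with $\chi_Iu$ in place of $u$. Apply Lemma \ref{hl}(1),(2) to $\chi_Iu$ at the scales $L=KD,KDR,\dots,KD'/R$. Only the $O(L/K)$ intervals $J\in\CI_L$ meeting $I$ contribute, so $\beta\ll1/K$. By Proposition \ref{six}, the function $H$ obtained at the scale $L$ satisfies $\E_I\int|KH|^3\les K/L+KL/N$. Hence
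\[
W_{I,D}\les W_{I,D'}+E_I,\qquad
\E_I\int_\Om E_I^3\les\frac1D+\frac{K^2D'}N\les\frac1D+\frac1K\ll\frac1D.
\]
It remains to bound the contribution of the set where $W_{I,D'}>N^{\eta/2}$. By \eqref{down}, and \eqref{wtail} with $M=C_0N/K$ in place of $N$, this is $\les1/D'+(K/N)^{1/3}$. Since $K\ge N^{1/4}$, we have $(K/N)^{1/3}\le K^3/N\le1/D$.
\end{proof}

Next we split off from $W_I$ a part controlled by the following scale. The rest behaves better than Proposition \ref{six} predicts.

\begin{lemma}\label{broad}
Let $d=3$ and $N^{1/4}\le K\le N^{1/3}$. There are $I$-regular functions $0\le B_I\le W_I$, $I\in\CI_K$, such that $W_I\ll W_{I,R}+B_I$ and, for all $t\ge1$,
\[
\E_I\big|\{q\in\Om:B_I(q)\ge t\}\big|\les t^{-4}+t^{-3}K^3/N.
\]
\end{lemma}

\begin{proof}
For $J\in\CI_{KR}$ meeting $I$, put $A_J=\|\chi_J\chi_Iu_q\|_K^2$. By \eqref{small}, $A_J\ll W_{I,R}$. Let $A_I^*$ be the maximum of $\min(A_{J_1},A_{J_2},A_{J_3})$ over triples with mutual distances at least $1/(KR)$. Only $O(1)$ intervals $J$ have $A_J>A_I^*$. So the triangle inequality gives $W_I\ll W_{I,R}+R^2A_I^*$. We put $B_I=\min(W_I,R^2A_I^*)$. This function is $I$-regular by \eqref{mult}.

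Fix $\eta>0$ and let $D=\min(tN^{-2\eta},N/(RK^3))$. It suffices to prove
\begin{equation}\label{goal}
t^3\,\E_I\big|\{q\in\Om:B_I(q)\ge t\}\big|\les D^{-1}.
\end{equation}
For $D<R$ this follows from Proposition \ref{six}, so let $D\ge R$. The body $\CB=\{p:|p|_I\le D\}$ has diameter $O(DK^3/N)=o(1)$, and \eqref{lin} holds on it because $D\le K\le(N/K)^{1/2}$. We claim that
\begin{equation}\label{tri}
\fint_{q+\CB}B_I^3\ll R^{O(1)}W_{I,D}(q)^3.
\end{equation}

Fix $q$ and a separated triple. For $j=1,2,3$ and $J\in\CI_{KD}$, consider
\[
G_{j,J}(\ba)=e^{i\langle\ba,\bc\rangle}\chi_J\chi_{J_j}\chi_Iu_q
\]
as a function on $\br^3$ with values in the Hilbert space with norm $\|\cdot\|_K$. Its Fourier transform is supported on the arc of $\bc$ over $J\cap J_j$, which has length $O(1/D)$. By \eqref{loc}--\eqref{small},
\[
\sum_J\|G_{j,J}(\ba)\|_K^2\ll(1+|\ba|/D)^2\,W_{I,D}(q).
\]
If $\tau_j$ and $\tau_j'$ correspond to points of $J_j$, then
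\[
\Big|\sum_j\big(\bc(\tau_j)-\bc(\tau_j')\big)\Big|\gg R^{-3}\max_j|\tau_j-\tau_j'|.
\]
Indeed, the sum is the image of the vector $(\tau_j-\tau_j')_j$ under a bounded matrix whose columns are averages of $\bc'$. The determinant of this matrix is an average of Vandermonde determinants of one sign, each of size $\gg R^{-3}$.

Let $\psi$ be a Schwartz function with compactly supported Fourier transform and with $|\psi|\ge1$ on a large ball. By the last inequality, the functions
\[
\psi(\ba/D)\,G_{1,J}(\ba)\otimes G_{2,J'}(\ba)\otimes G_{3,J''}(\ba)
\]
have Fourier supports which overlap at most $R^{O(1)}$ times. Plancherel's theorem and \eqref{lin} give $\fint_{q+\CB}A_{J_1}A_{J_2}A_{J_3}\ll R^{O(1)}W_{I,D}(q)^3$. Summing over the $O(R^3)$ triples proves \eqref{tri}.

If $B_I\ge t$ at some point of $q+\CB$, then $W_{I,D}(q)\gg t/D\ge N^{2\eta}$, by \eqref{avg} and \eqref{reg}. Integrating \eqref{tri} over such $q$, we get
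\[
t^3\big|\{q\in\Om:B_I(q)\ge t\}\big|\les\int_{\Om'}W_{I,D}^3\,\one[W_{I,D}>N^\eta].
\]
Now \eqref{goal} follows from Lemma \ref{tail}.
\end{proof}

\subsection{A maximal estimate}

\begin{prop}\label{max}
Let $d=3$ and $N^{1/4}\le K\le N^{1/3}$. Let $Z\subset\uH$ be compact, and fix $\eta>0$. The set of $z\in Z$ with $\max_{1\le t\le2}S_K(q_{z,t})>N^{2\eta}$ has measure $\les N^{-\eta}$.
\end{prop}

\begin{proof}
Let $\Om=\{q_{z,t}:z\in Z,\ 1\le t\le2\}$. Put $K_j=KR^j$, and let $k$ be the first index with $K_k>N/R^2$. Lemma \ref{horo}(1) and the bound $w_M\ll M^3$ give $S_{K_k}\ll R^6$. For each $j<k$ we apply Lemma \ref{hl} at the scale $K_j$, with
\[
\begin{cases}
f_I=W_I,\quad r=2,&\text{if }K_j\ge N^{1/3},\\
f_I=\min(B_I,K_jN^{2\eta}),\quad r=3,&\text{if }K_j<N^{1/3}.
\end{cases}
\]
Let $\mathcal E_j=|H|^{2r}(1+\bar f)^{1-r}$ be the integrand in part (3) of that lemma. Then
\begin{equation}\label{Ej}
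\int_\Om\mathcal E_j\les N^{2\eta}K_j/N.
\end{equation}
In the first case this follows from Proposition \ref{six}, since $\Lambda^2=N/K_j$. In the second case $\Lambda=K_j$. Summing Lemma \ref{broad} over dyadic $t\le K_jN^{2\eta}$ gives $\E_I\int_{\Om'}(1+f_I)^4\les1+N^{2\eta}K_j^4/N$. This implies \eqref{Ej} because $K_j^4\ge N$.

Let $C_1$ be a large constant, and put $\lambda_j=N^\eta C_1^{k-j}\les N^\eta$. Suppose that $S_K(q_{z,t_0})>N^{2\eta}$. Let $j$ be the largest index with $S_{K_j}(q_{z,t_0})>\lambda_j$. It exists, and $j<k$. By \eqref{reg}, at all points $q_{z,t}\in\Om$ with $|t-t_0|\le K_j/N$ we have
\[
S_{K_j}\gg\lambda_j,\qquad S_{K_{j+1}}\ll\lambda_j/C_1.
\]
At these points $W_I\ll K_jRS_{K_{j+1}}=o(K_jN^{2\eta})$, so the truncation in the definition of $f_I$ has no effect. Lemma \ref{broad} (in the second case) and Lemma \ref{hl}(1) give
\[
S_{K_j}\ll S_{K_{j+1}}+\bar f\ll S_{K_{j+1}}+|H|.
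\]
If $C_1$ is large enough, it follows that $|H|\gg S_{K_j}\gg1+\bar f$. Hence $\mathcal E_j\gg S_{K_j}^{r+1}\gg N^{3\eta}$ at these points, and
\[
\sum_{j<k}\frac N{K_j}\int_1^2\mathcal E_j(q_{z,t})\,dt\gg N^{3\eta}.
\]
By \eqref{Ej}, the integral of the left side over $Z$ is $\les N^{2\eta}$. Markov's inequality completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Fix $\eta>0$, a compact set $Z$, and one of the base points in Lemma \ref{circle}. Let $N$ run over the powers of $2$, and put $L=N^{1/3}$. By \eqref{wdec} with $d=3$ and $r=6$, and Proposition \ref{six},
\[
\int_Z\int_1^2\big(S_1^6(1+S_L)^{-5}\big)(q_{z,t})\,dt\,dz\les1.
\]
We combine this with Proposition \ref{max} for $K=N^{1/4}$ and for $K=L$. By the Borel--Cantelli lemma, for almost every $z\in Z$ and all sufficiently large $N$,
\[
\max_{1\le t\le2}S_{N^{1/4}}(q_{z,t})\le N^{2\eta},\qquad
\int_1^2S_1(q_{z,t})^6\,dt\ll N^{11\eta}.
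\]
By \eqref{reg}, the second bound gives $\sum_{N\le n\le2N}S_1(q_{z,n/N})^6\ll N^{1+11\eta}$. Now let $\eta\to0$ along a sequence, and exhaust $\uH$ by compact sets. Lemma \ref{circle} gives \eqref{short}, and also the part of \eqref{twelve} with $k>0$. For $k<0$, apply the same result to $\bar\phi$. \qed

\appendix
\section{Weighted decoupling}\label{app}

\subsection{The Euclidean inequalities}
Let $Q\ge2$, and let the points $\tau_j\in[-2,2]$ be $1/Q$-separated. The inequality
\begin{equation}\label{BD}
\Big\|\sum_jG_j\Big\|_{L^{2r}(\br^d)}^2\ll_\eps Q^\eps\sum_j\|G_j\|_{L^{2r}(\br^d)}^2
\end{equation}
holds in each of the following situations.
\begin{enumerate}
\item[(a)] $1\le r\le d(d+1)/2$, and $\hat G_j$ is supported within $O(Q^{-d})$ of the arc $\bc([\tau_j-1/Q,\tau_j+1/Q])$. See \cite{BD}, \cite{BDG} and \cite[Theorem 1.2]{GLYZ}.
\item[(b)] $d=3$, $1\le r\le3$, the space $\br^3$ is viewed as the space of quadratic polynomials in $\tau$, and $\hat G_j$ is supported where $|\xi(1)|\asymp1$ and $|\xi((\tau-\tau_j)^i)|\ll Q^{-i}$ for $i=1,2$. This is \cite[Theorem 1.2]{BD} for the cone $\xi(1)\xi(\tau^2)=\xi(\tau)^2$.
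\end{enumerate}

We need two simple extensions. First, \eqref{BD} holds for functions with values in a Hilbert space. To see this, apply it to a Gaussian linear combination of the coordinates, take the expectation of the $r$-th power, and use Minkowski's inequality.

Second, in (b) we may allow $R^{-1}\ll|\xi(1)|\ll1$, at the cost of a factor $R^{O(1)}$. Indeed, split smoothly into dyadic ranges $|\xi(1)|\asymp\delta$. In each range rescale by $\delta$, collect the $G_j$ into groups of $O(1/\delta)$ neighbors, and apply (b) with $\delta Q$ in place of $Q$.

\subsection{Iteration}
Fix a small $\eps>0$ and let $k=\lceil1/\eps\rceil$. Let $N^{\eps/k}\le Q\le N^{1/k}$ and $K_j=K_0Q^j$, where $K_0\ge1$. Given $I_0\in\CI_{K_0}$, we form a tree of depth $k$. Its vertices of depth $j$ are the chains $\bv=(I_0,\dots,I_j)$, with $I_i\in\CI_{K_i}$, in which consecutive intervals meet. We write $\bv'$ for the children of $\bv$, and $\bl$ for the leaves. Put $\chi_\bv=\chi_{I_0}\cdots\chi_{I_j}$, so that $\chi_\bv=\sum_{\bv'}\chi_{\bv'}$ on $[-1,1]$. There are $O_\eps(Q^k)$ leaves, and each interval is the last member of $O_\eps(1)$ of them.

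Suppose that each vertex other than a leaf carries two symmetric convex bodies $\CB_\bv\subset\CB_\bv'$ in $\CP_d$. We allow both to be $\{0\}$, in which case averages mean point values. Let $\Sigma_\bv$ be the sum of the bodies $2\CB'$ over the proper ancestors of $\bv$. Assume that $\Om+\Sigma_\bl\subset\Om'$ for all leaves.

\begin{lemma}\label{iter}
Let $r\ge1$, and let $F_\bv\ge0$ be functions on $\Om'$. Suppose that
\begin{equation}\label{step}
\fint_{q+\CB_\bv}F_\bv^r\le C_j\Big(Q^{-1}\sum_{\bv'}\Big(\fint_{q+\CB'_\bv}F_{\bv'}^r\Big)^{1/r}\Big)^r
\end{equation}
whenever $\bv$ has depth $j<k$ and $q+\CB_\bv'\subset\Om'$. Let $U_\bl\ge1$ be bounded functions on $\Om'$, and put $U(q)=Q^{-k}\sum_\bl\sup_{q+\Sigma_\bl}U_\bl$. Then
\[
\int_\Om F_{(I_0)}^rU^{1-r}\le C_0\cdots C_{k-1}\,Q^{-k}\sum_\bl\int_{\Om'}F_\bl^rU_\bl^{1-r}.
\]
\end{lemma}

\begin{proof}
On $\Om_\bv=\Om+\Sigma_\bv$ define recursively $U_\bv(q)=Q^{-1}\sum_{\bv'}\sup_{q+2\CB_\bv'}U_{\bv'}$. Then $U_{(I_0)}\le U$. Fix $q\in\Om_\bv+\CB_\bv$, and let $s_{\bv'}=\sup_{q+\CB_\bv'}U_{\bv'}$. By H\"older's inequality, the right side of \eqref{step} is at most
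\[
C_j\Big(Q^{-1}\sum_{\bv'}s_{\bv'}\Big)^{r-1}\,Q^{-1}\sum_{\bv'}\fint_{q+\CB_\bv'}F_{\bv'}^rU_{\bv'}^{1-r}.
\]
On $(q+\CB_\bv)\cap\Om_\bv$ we have $U_\bv\ge Q^{-1}\sum s_{\bv'}$. Dividing, and integrating over $q$, we obtain
\[
\int_{\Om_\bv}F_\bv^rU_\bv^{1-r}\le C_jQ^{-1}\sum_{\bv'}\int_{\Om_{\bv'}}F_{\bv'}^rU_{\bv'}^{1-r}.
\]
The lemma follows by iteration.
\end{proof}

In both applications we have numbers $m_0\ge m_1\ge\dots\ge m_k$ with $m_k\ge K_k^{d-1}$. For $4\le j\le k-5$ we take
\[
\CB_\bv=\{p:\ m_j\sup\nolimits_{I_j}|p|\le Q^3\},\qquad\CB_\bv'=Q^\eps\CB_\bv,
\]
and we will verify \eqref{step} with $C_j\ll Q^{O(\eps)}$. At the other eight depths we take both bodies to be $\{0\}$. There \eqref{step} will hold with $C_j\ll Q^{O(1)}$ by the triangle inequality. Thus $C_0\cdots C_{k-1}\ll N^{O(\eps)}$.

The diameter of $\CB_\bv'$ is $O(Q^4K_j^{d-1}/m_j)=o(1)$, so $\Om+\Sigma_\bl\subset\Om'$. The last interval $I_k$ of a leaf lies in the double of each $I_j$. Therefore
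\begin{equation}\label{drift}
m_k\sup\nolimits_{I_k}|p|\ll Q^4\qquad(p\in\Sigma_\bl).
\end{equation}
Below, $\psi$ is a Schwartz function as in the proof of Lemma \ref{broad}.

\subsection{Proof of Lemma \ref{curve}}
If $L/K\le N^\eps$, then \eqref{dec} follows from the triangle inequality. Otherwise take
\[
K_0=K,\qquad Q^k=L/K,\qquad m_j=N/K_j,\qquad F_\bv=1+\|\chi_\bv u_q\|_{K_j}^2.
\]
Let $4\le j\le k-5$ and fix $q$. Since $Q^4\le K_j$ and $Q^8K_j\le N$, the linearization \eqref{lin} for the interval $I_j$ is valid on $\CB_\bv'$. Apply case (a) of \eqref{BD} to the functions
\[
\psi(\ba/Q^3)\,e^{i\langle\ba,\bc\rangle}\chi_{\bv'}u_q,
\]
with values in the Hilbert space with norm $\|\cdot\|_{K_j}$. For $p\in\CB_\bv'$, the square of the norm of such a function is $\ll Q^{-1}F_{\bv'}(q+p)$, by \eqref{small} and \eqref{lin}. For all $\ba$ the norm is $\ll|\psi(\ba/Q^3)|(1+|\ba|)N^{O(1)}$, by \eqref{triv}. So the region outside $\CB_\bv'$ contributes $O(N^{-100})$, which is absorbed because $F_{\bv'}\ge1$. This proves \eqref{step} with $C_j\ll Q^{O(\eps)}$.

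At a leaf we have $F_\bl\ll1+W_{I_k}$. Taking $U_\bl=1$ and averaging over $I_0$ gives \eqref{dec}. For \eqref{wdec}, take $K=1$ and $U_\bl=1+W_{I_k}$. By \eqref{drift} and \eqref{reg}, $U\ll Q^8(1+S_L)$. Summing over the $O(1)$ roots gives \eqref{wdec}. \qed

\subsection{Proof of Lemma \ref{hl}(3)}
If $\Lambda\le N^\eps$, the claim follows from \eqref{hf} and Jensen's inequality. Otherwise take $K_0=1$, $Q^k=\Lambda$ and $m_j=m=N/K$. Put
\[
h_\bv=\sum_{I\in\CI_K}\chi_\bv(x_I)h_I,\qquad F_\bv=1+\Lambda Q^jK^{-2}|h_\bv|^2.
\]
Only intervals $I\subset[-1,1]$ contribute. Hence $h_\bv=\sum_{\bv'}h_{\bv'}$, and $KH$ is the sum of $h_{(I_0)}$ over the $O(1)$ roots.

Let $4\le j\le k-5$ and fix $q$. Use as coordinates the coefficient vector $\ba$ of $mp$, viewed as a polynomial in $\tau=Q^j(x-x_{I_j})$. For $i=1,2$ we have $1+m/K^i\ll m/\Lambda^i$. So by \eqref{spec} the functions $\psi(\ba/Q^3)h_{\bv'}(q+p)$ satisfy the conditions of case (b), with $R^{-1}\ll|\xi(1)|\ll1$. Since $|h_{\bv'}|\le N^{O(1)}$ everywhere, the region outside $\CB_\bv'$ is again negligible. This proves \eqref{step} with $C_j\ll R^{O(1)}Q^{O(\eps)}\ll Q^{O(\eps)}$.

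Take
\[
U_\bl=1+\frac\Lambda K\sum_I\chi_\bl(x_I)f_I.
\]
By \eqref{hf}, $F_\bl\ll R^4U_\bl^2$. By \eqref{drift} and regularity, $U\ll Q^8(1+\bar f)$. Lemma \ref{iter} now gives
\[
\Lambda^r\int_\Om|H|^{2r}(1+\bar f)^{1-r}\ll N^{O(\eps)}\Lambda^{-1}\sum_\bl\int_{\Om'}U_\bl^{r+1},
\]
where the sum runs over the leaves of all the trees. The sum defining $U_\bl$ has $O(K/\Lambda)$ terms. So by Jensen's inequality the right side is $\ll N^{O(\eps)}\E_I\int_{\Om'}(1+f_I)^{r+1}$. \qed

\end{document}
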